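\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\lodd}{\lambda_1^{\mathrm{odd}}}

\begin{document}
\title{Why is the first eigenvalue of the spherical Bolza surface equal to two?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product of the first eigenvalue of the Laplacian and the area of a surface
of genus two is at most $16\pi$. Jakobson, Levitin, Nadirashvili, Nigam and
Polterovich showed that equality holds for the Bolza surface with the metric
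lifted from the round sphere, provided that a certain mixed Dirichlet-Neumann
eigenvalue is at least two. Nayatani and Shoda later proved the equality using
the theory of minimal surfaces. We give a short elementary proof that needs
neither the hypothesis nor minimal surfaces. It consists of one symmetry, two
Fourier expansions and the Cauchy--Schwarz inequality, and its only numerical
input is $\pi>3.14$. The bound on the mixed eigenvalue follows as well.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
\subsection{Upper bounds on the first eigenvalue}
For a closed orientable Riemannian surface $M$, write $\lambda_1$ for the first
positive eigenvalue of the Laplacian. The scale-invariant quantity
$\lambda_1\area(M)$ is maximized in genus zero by the round sphere \cite{H}, and
in genus one by the flat equilateral torus \cite{N}. Yang and Yau \cite{YY}
bounded it by $8\pi d$ whenever $M$ carries a meromorphic function of degree
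$d\ge1$. All surfaces of genus two are hyperelliptic, so they satisfy
\begin{equation}\label{sharp}
\lambda_1\area(M)\le 16\pi .
\end{equation}

Jakobson, Levitin, Nadirashvili, Nigam and Polterovich \cite{JLNNP} proposed a
singular metric for which \eqref{sharp} should be an equality. Their main
theorem derives this from an eigenvalue bound on a half-disk, which they tested
by finite elements.

The equality was established by Nayatani and Shoda \cite{NS}. They follow the
spectrum along a one-parameter family of surfaces, starting from a degenerate
one. To find where eigenvalues cross the level $2$, they represent
eigenfunctions by branched minimal surfaces, following \cite{EK,MR}, and solve
the resulting period problem in terms of hyperelliptic integrals. This is the
only earlier unconditional proof known to us. Here we prove the equality by a
direct estimate on the surface itself.

\subsection{The Bolza surface}
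Let $\cP$ be the compact Riemann surface of the curve
\begin{equation}\label{curve}
w^2=z(z^4+1).
\end{equation}
(Dividing $w$ by $(z+e^{\pi i/4})(z+e^{3\pi i/4})$ gives the equation used in
\cite{JLNNP}.) The map $\Pi(z,w)=z$ is a double covering of $\SSS^2$, branched
over the set $R=\{0,\infty,\pm e^{\pi i/4},\pm e^{3\pi i/4}\}$ of vertices of a
regular octahedron. We equip $\cP$ with the metric
$$
g_0=\Pi^*\frac{4|dz|^2}{(1+|z|^2)^2},\qquad \area(\cP,g_0)=8\pi .
$$

If $g$ is a smooth conformal metric on $\cP$, then $g_0=\omega g$ with a smooth
function $\omega\ge0$ that vanishes only over $R$. The eigenvalues of
$(\cP,g_0)$ are defined by the Rayleigh quotient
$\int|\nabla u|^2\big/\int|u|^2$ on $H^1(\cP)$. Points have zero capacity, so
this agrees with the definition in \cite{JLNNP}, which starts from functions
vanishing near $\Pi^{-1}R$. The spectrum is discrete. The eigenfunctions solve
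$-\Delta_g u=\lambda\omega u$, and are therefore smooth on $\cP$.

\subsection{Main results}\label{sec:main}
Call a function on $\cP$ \emph{even} or \emph{odd} according to its parity under
$T(z,w)=(z,-w)$. Let $\lodd$ be the lowest eigenvalue that has an odd
eigenfunction.

\begin{theorem}\label{main}
We have $\lodd>2$. Consequently,
$$
\lambda_1(\cP,g_0)=2\qquad\text{and}\qquad
\lambda_1(\cP,g_0)\,\area(\cP,g_0)=16\pi .
$$
\end{theorem}

To compare this with \cite{JLNNP}, let $D=\{|z|<1,\ \operatorname{Im}z>0\}$ and
$$
\partial_1D=(0,1)\cup\{e^{i\psi}:\ \pi/4<\psi<3\pi/4\},\qquad
\partial_2D=\partial D\setminus\overline{\partial_1D}.
$$
Denote by $\Lambda_1$ the first variational eigenvalue of the problem
\begin{equation}\label{mixed}
-\Delta v=\frac{4\Lambda}{(1+|z|^2)^2}\,v\ \text{ in }D,\qquad
v|_{\partial_1D}=0,\qquad \partial_nv|_{\partial_2D}=0,
\end{equation}
which is the stereographic image of a mixed problem on a quarter-sphere. The
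main theorem of \cite{JLNNP} states that $\Lambda_1\ge2$ implies
$\lambda_1(\cP,g_0)\area(\cP,g_0)=16\pi$. Theorem~\ref{main} contains it, since
it gives the conclusion without the hypothesis. The next statement shows that
the hypothesis is also true.

\begin{theorem}\label{second}
We have $\Lambda_1=\lodd$. In particular, $\Lambda_1>2$.
\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{sec:symm} and~\ref{sec:proof}. A
symmetry of order eight reduces it to an inequality on a strip. On each half of
the strip the variables separate, and only one Fourier mode can have negative
energy. The two halves use different Fourier bases, and the angle between their
lowest modes is large enough to make the total energy positive.

The identity $\Lambda_1=\lodd$ is proved in Section~\ref{sec:mixed},
independently of Theorem~\ref{main}. That section is not needed for the
extremality of $g_0$.

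\begin{remark}
Several ingredients come from earlier work. The splitting into even and odd
functions and the reflections of Section~\ref{sec:mixed} are taken from
\cite{JLNNP}; see also \cite{JLNP}. Lemma~\ref{oned} is the classical ground
state substitution for the P\"oschl--Teller potential. Its explicit solutions
are familiar Jacobi fields, and Dirichlet-to-Neumann maps split into Fourier
classes are an established tool for computing the index of symmetric minimal
surfaces; see, for example, \cite{M,W}. What we believe to be new is the
reduction of the Bolza problem to the strip inequality of
Proposition~\ref{strip}, and the proof of that inequality by comparing two
Fourier bases.
\end{remark}

\section{Symmetries}\label{sec:symm}
\subsection{The hyperelliptic involution}
Since $T$ is an isometry, every eigenspace is the sum of its even and odd parts.
The even eigenfunctions are exactly the lifts of spherical harmonics, and
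$\lambda_1(\SSS^2)=2$. Hence
\begin{equation}\label{min}
\lambda_1(\cP,g_0)=\min\{2,\lodd\},
\end{equation}
and it remains to prove that $\lodd>2$. We write $V$ for the space of
complex-valued odd eigenfunctions with eigenvalue $\lodd$.

\subsection{A rotation of order eight}
The map
$$
\rho(z,w)=(iz,e^{\pi i/4}w)
$$
is an isometry of $\cP$ with $\rho^4=T$. We use it to transfer an eigenfunction
to the strip $S=\RR\times I$, where $I=(-\pi/4,\pi/4)$, with coordinates
$(t,\phi)$.

\begin{lemma}\label{reduce}
There is a nonzero function $U\in H^1(S)$ such that
\begin{equation}\label{bc}
U(t,\pi/4)=
\begin{cases}
\phantom{-}e^{\pi i/4}\,U(t,-\pi/4), & t>0,\\
-e^{\pi i/4}\,U(t,-\pi/4), & t<0,
\end{cases}
\end{equation}
and
\begin{equation}\label{ray}
\int_S|\nabla U|^2\,dt\,d\phi=\lodd\int_S\frac{|U|^2}{\cosh^2t}\,dt\,d\phi .
\end{equation}
\end{lemma}

\begin{proof}
Choose an eigenvector $u\in V$ of $\rho$, say $u\circ\rho=\zeta u$. As $u$ is
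odd, $\zeta^4=-1$. Replacing $u$ by $\bar u$ if necessary, we may assume that
$\zeta=\pm e^{\pi i/4}$.

For $(t,\phi)\in S$ put $z=e^{t+i\phi}$. Then $1+z^4\notin(-\infty,0]$, so the
principal square root defines a conformal map $p:S\to\cP$,
$$
p(t,\phi)=\bigl(z,\ e^{(t+i\phi)/2}\sqrt{1+z^4}\,\bigr),\qquad
p^*g_0=\frac{dt^2+d\phi^2}{\cosh^2t},
$$
which extends continuously to $\overline S$. As $\phi\to\pm\pi/4$, the number
$1+z^4$ tends to $1-e^{4t}$ from opposite sides of the real axis. The two limits
of its square root are thus equal for $t<0$ and opposite for $t>0$. In other
words,
$$
p(t,\pi/4)=
\begin{cases}
T\rho\,p(t,-\pi/4), & t>0,\\
\rho\,p(t,-\pi/4), & t<0.
\end{cases}
$$
So $U=u\circ p$ satisfies \eqref{bc}, possibly after the change $t\mapsto-t$.

The eight sets $\rho^kp(S)$, $0\le k\le7$, tile $\cP$, and $|u|$ and
$|\nabla u|$ are $\rho$-invariant. This gives $U\ne0$ and \eqref{ray}. Finally,
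the smooth odd function $u$ vanishes at the points over $0$ and $\infty$, where
$z^{1/2}$ and $z^{-1/2}$ are local coordinates. Hence $U=O(e^{-|t|/2})$, and
$U\in H^1(S)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
\subsection{An inequality on the strip}
In view of \eqref{min} and Lemma~\ref{reduce}, the theorem is a consequence of
the following

\begin{prop}\label{strip}
Every nonzero $U\in H^1(S)$ satisfying \eqref{bc} has
$$
E(U):=\int_S\Bigl(|\nabla U|^2-\frac{2|U|^2}{\cosh^2t}\Bigr)dt\,d\phi>0 .
$$
\end{prop}

We first estimate a single Fourier mode. For $\mu>0$ and $v\in H^1(0,\infty)$
set
$$
E_\mu(v)=\int_0^\infty\Bigl(|v'|^2+\Bigl(\mu^2-\frac{2}{\cosh^2t}\Bigr)|v|^2\Bigr)dt .
$$

\begin{lemma}\label{oned}
We have $E_\mu(v)\ge(\mu-1/\mu)\,|v(0)|^2$. The inequality is strict if
$v(0)=0$ and $v\not\equiv0$.
\end{lemma}

\begin{proof}
The function $h(t)=e^{-\mu t}(\mu+\tanh t)$ is positive on $[0,\infty)$ and
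solves $h''=(\mu^2-2\cosh^{-2}t)\,h$. Its logarithmic derivative $q=h'/h$ is
bounded, and
$$
q(0)=\frac1\mu-\mu,\qquad q'+q^2=\mu^2-\frac{2}{\cosh^{2}t}.
$$
The integrand of $E_\mu(v)$ therefore equals $|v'-qv|^2+(q|v|^2)'$, so that
$$
E_\mu(v)=\int_0^\infty|v'-qv|^2\,dt+\Bigl(\mu-\frac1\mu\Bigr)|v(0)|^2 .
$$
The last integral vanishes only if $v$ is a multiple of $h$, and $h(0)\neq0$.
\end{proof}

\subsection{Two Fourier expansions}
Let $U$ be as in Proposition~\ref{strip}. Below, $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(I)$. Put $e_m(\phi)=\sqrt{2/\pi}\,e^{im\phi}$ and
$$
M_+=\tfrac12+4\ZZ=\{\tfrac12,-\tfrac72,\tfrac92,\dots\},\qquad
M_-=-\tfrac32+4\ZZ=\{-\tfrac32,\tfrac52,-\tfrac{11}2,\dots\}.
$$
Each of the families $\{e_m\}_{m\in M_+}$ and $\{e_m\}_{m\in M_-}$ is an
orthonormal basis of $L^2(I)$. We expand $U$ in the first for $t>0$ and in the
second for $t<0$. Thus, for $m\in M_\pm$, let
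$$
v_m(t)=\langle U(\pm t,\cdot),e_m\rangle,\qquad t\ge0 .
$$
Then $v_m\in H^1(0,\infty)$ and $v_m(0)=\langle f,e_m\rangle$, where
$f=U(0,\cdot)$ is the same trace for both halves of the strip.

For $m\in M_\pm$ we have $e^{im\pi/2}=\pm e^{\pi i/4}$. By \eqref{bc},
integration by parts in $\phi$ produces no boundary term, and so
$\langle\partial_\phi U(\pm t,\cdot),e_m\rangle=imv_m(t)$ for almost every
$t>0$. Parseval's identity and Lemma~\ref{oned} now give
\begin{equation}\label{modes}
E(U)=\sum_{m\in M_+\cup M_-}E_{|m|}(v_m)
\ \ge\sum_{m\in M_+\cup M_-}\Bigl(|m|-\frac1{|m|}\Bigr)|\langle f,e_m\rangle|^2 .
\end{equation}
If $f=0$, the inequality is strict by the same lemma, and we are done. Assume
from now on that $f\ne0$.

\subsection{Final step of the proof}
Set
$$
a=|\langle f,e_{1/2}\rangle|,\qquad b=|\langle f,e_{-3/2}\rangle|,\qquad
r=\sqrt{\|f\|^2-a^2}.
$$
The function $\mu-1/\mu$ is increasing. On $M_+$, the weight $|m|-1/|m|$ thus
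equals $-\frac32$ at $m=\frac12$ and is at least $\frac{45}{14}$ elsewhere. On
$M_-$, it equals $\frac56$ at $m=-\frac32$ and is at least $\frac{21}{10}$
elsewhere. Applying Parseval's identity to $f$ in each basis, we get from
\eqref{modes}
\begin{equation}\label{twomodes}
E(U)\ge-\frac32a^2+\frac{45}{14}r^2+\frac56b^2+\frac{21}{10}(a^2+r^2-b^2)
=X-\frac{19}{15}b^2,
\end{equation}
where
$$
X=\frac35a^2+\frac{186}{35}r^2>0 .
$$

The scalar product of the two lowest modes is
$$
c=\langle e_{1/2},e_{-3/2}\rangle
=\frac2\pi\int_{-\pi/4}^{\pi/4}e^{2i\phi}\,d\phi=\frac2\pi .
$$
Splitting $f$ and $e_{-3/2}$ into components parallel and orthogonal to
$e_{1/2}$, we obtain $b\le ca+\sqrt{1-c^2}\,r$. By the Cauchy--Schwarz
inequality,
$$
b^2\le\Bigl(\frac53c^2+\frac{35}{186}(1-c^2)\Bigr)X
=\frac{35+1100/\pi^2}{186}\,X<\frac{15}{19}\,X .
$$
The last inequality is equivalent to $\pi^2>836/85$, which holds because
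$3.14^2>9.84>836/85$. Now \eqref{twomodes} gives $E(U)>0$. This proves
Proposition~\ref{strip} and Theorem~\ref{main}. \qed

\subsection{Nearby extremal surfaces}
It was observed in \cite{JLNNP} that a strict inequality in the odd part yields
a whole family of maximizers. All six branch points may in fact be moved.

\begin{cor}
Let $R'\subset\SSS^2$ be a set of six points sufficiently close to $R$. Then the
double cover of $\SSS^2$ branched over $R'$, with the lifted round metric,
attains equality in \eqref{sharp}.
\end{cor}

\begin{proof}
Take a diffeomorphism of $\SSS^2$ that sends $R$ to $R'$, is a rotation near
each point of $R$, and tends to the identity in $C^1$ as $R'\to R$. It lifts to
a diffeomorphism of the double covers that preserves parity and changes all
Rayleigh quotients by factors tending uniformly to $1$. Hence $\lodd>2$ persists
for $R'$ near $R$. Formula \eqref{min} holds for the new surface, whose area is
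again $8\pi$.
\end{proof}

\begin{remark}
For the curves $w^2=z(z^4+2z^2\cos2\theta+1)$, the exact range of $\theta$ in
which $\lambda_1=2$ is determined in \cite{NS}. We do not recover that range.
\end{remark}

\section{The mixed Dirichlet-Neumann problem}\label{sec:mixed}
\subsection{Reflections and their fixed points}
In the model \eqref{curve}, the reflections used in \cite{JLNNP,NS} are
$$
s_1(z,w)=(\bar z,\bar w),\qquad s_3(z,w)=(1/\bar z,\ \bar w/\bar z^{3}).
$$
Together with $T$ they generate a group of isometries $G\cong(\ZZ/2\ZZ)^3$, and
a lift of $D$ is a fundamental domain for $G$. Direct substitution shows that
\begin{equation}\label{comm}
s_3\rho=T\rho s_3,\qquad s_1\rho^2=T\rho^2s_1 .
\end{equation}

For real $z$, the number $w^2$ has the sign of $z$. So $s_1$ fixes the points
over $z>0$, and $Ts_1$ fixes those over $z<0$. For $z=e^{i\psi}$ we have
$w^2/z^3=2\cos2\psi$, whence $s_3(z,w)=(z,\,w\operatorname{sgn}\cos2\psi)$.
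Therefore the sides of the fundamental domain over $\partial_1D$ are fixed by
$s_1$ or $Ts_3$, and the sides over $\partial_2D$ are fixed by $Ts_1$ or $s_3$.

\subsection{Proof of Theorem \ref{second}}
Let $\chi$ be the character of $G$ with $\chi(T)=\chi(s_1)=-1$ and
$\chi(s_3)=1$. It equals $-1$ on the reflections in the sides over
$\partial_1D$, and $+1$ on the reflections in the sides over $\partial_2D$.
Restriction to the fundamental domain thus identifies the space
$$
H_\chi=\{u\in H^1(\cP):\ u\circ s=\chi(s)u\text{ for all }s\in G\}
$$
with $\{v\in H^1(D):\ v|_{\partial_1D}=0\}$, the form domain of \eqref{mixed}.
The inverse map is extension by odd and even reflections, and Rayleigh quotients
are preserved. Since the functions in $H_\chi$ are odd, $\Lambda_1\ge\lodd$.

For the opposite inequality we need a nonzero element of $V\cap H_\chi$. By
\eqref{comm}, the operators induced by $\rho$ and $s_3$ on $V$ anticommute. So
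$\rho$ exchanges the two eigenspaces of $s_3$, and the subspace
$V'=\{u\in V:\ u\circ s_3=u\}$ is nonzero. It is preserved by $s_1$ and
$\rho^2$, and these also anticommute by \eqref{comm}. For the same reason, $V'$
contains a nonzero $u$ with $u\circ s_1=-u$. This $u$ lies in $H_\chi$, and
therefore $\Lambda_1\le\lodd$. The bound $\Lambda_1>2$ now follows from
Theorem~\ref{main}. \qed

\begin{remark}
Together with \eqref{min}, the identity $\Lambda_1=\lodd$ gives
$\lambda_1(\cP,g_0)=\min\{2,\Lambda_1\}$. This is a second proof of the
implication in \cite{JLNNP}, and of its converse, which does not use
Section~\ref{sec:proof}. The relations \eqref{comm} express the hidden symmetry
behind the Dirichlet-Neumann isospectrality theorem of \cite{JLNP}, and take the
place of that theorem here.
\end{remark}

\end{document}
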